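\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cat}{\mathsf C}
\newcommand{\Tw}{\mathsf T}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\MTS}{\mathsf{MTS}}
\newcommand{\MTM}{\mathsf{MTM}}
\newcommand{\scr}[1]{\mathscr{#1}}
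\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}

\title[NAHC for extensions with arbitrary singularities]{The non-abelian Hodge correspondence for extensions with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a smooth quasi-projective complex variety. We construct an exact tensor equivalence between semistable good filtered flat bundles and semistable good filtered Higgs bundles on $U$, both with vanishing characteristic numbers. There is no restriction on the dimension, the parabolic weights, the residues, or the order of the poles. The equivalence extends the wild Simpson--Mochizuki correspondence for polystable bundles. It commutes with pullbacks and preserves cohomology, cup products, and the Jordan types of residues. In particular, it applies to every algebraic flat connection on $U$.
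\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-abelian Hodge correspondence on a smooth projective variety has two parts. Harmonic metrics match semisimple flat bundles with polystable Higgs bundles whose Chern classes vanish. Simpson \cite[Corollary 3.10]{Sim92} then promoted this to a tensor equivalence in which every flat bundle takes part, with semistable in place of polystable. On a quasi-projective variety the first part is complete. After work on curves by Simpson \cite{Sim90}, Sabbah \cite{Sab99} and Biquard--Boalch \cite{BB04}, Mochizuki \cite{Moc09,Moc11,Moc21} proved it in every dimension, for arbitrary weights, residues and irregular singularities. The second part was recently obtained by Tran \cite{Tra26b} for logarithmic connections with nilpotent residues on a curve. We prove it in the full generality of Mochizuki's theorem.

Let $U$ be a smooth connected quasi-projective variety of dimension $n$. Let $(X,D)$ be a smooth projective compactification with simple normal crossing boundary, and let $L$ be ample on $X$. For $\lambda\in\CC$, denote by $\Cat_\lambda(X,D)$ the category of $\mu_L$-semistable good filtered $\lambda$-flat bundles $V$ on $(X,D)$ such that
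\begin{equation}\label{eq:vanishing}
c_1(V)\cdot L^{n-1}=0,\qquad \ch_2(V)\cdot L^{n-2}=0 .
\end{equation}
The definitions are recalled in Section \ref{sec:filtered}. The case $\lambda=1$ gives flat bundles, the case $\lambda=0$ gives Higgs bundles, and the second condition is void on a curve. With irregular singularities, a sum or tensor product of good bundles may become good only after blowing up the boundary. We therefore also consider the union $\Cat_\lambda(U)$ of these categories over all compactifications.

Each $V\in\Cat_\lambda(X,D)$ has cohomology groups $H^i(X,V)$, defined in Section \ref{sec:complex}. For logarithmic $V$ they are its logarithmic de Rham or Dolbeault cohomology groups.

\begin{theorem}\label{thm:main}
The categories $\Cat_\lambda(U)$ are neutral Tannakian. For all $\lambda,\mu\in\CC$ there is a $\CC$-linear exact tensor equivalence
\[
\SM\colon \Cat_\lambda(U)\longrightarrow\Cat_\mu(U)
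\]
with the following properties.
\begin{enumerate}
\item For every compactification it restricts to an equivalence $\Cat_\lambda(X,D)\simeq\Cat_\mu(X,D)$. On polystable bundles it is the Simpson--Mochizuki correspondence, normalized to preserve irregular values.
\item It commutes with pullback along every morphism of smooth connected quasi-projective varieties.
\item It preserves irregular values, transforms weights and residue eigenvalues by Simpson's rule \eqref{eq:kms}, and preserves the Jordan types of the graded residues.
\item For $V\in\Cat_\lambda(X,D)$ there are natural isomorphisms $H^i(X,V)\simeq H^i(X,\SM(V))$. They respect the cup product
\[
H^i(X,V)\otimes H^j(X,W)\to H^{i+j}(X,V\otimes W)
\]
whenever $V$, $W$ and $V\otimes W$ lie in $\Cat_\lambda(X,D)$.
\end{enumerate}
\end{theorem}

The precise form of (3) is Proposition \ref{prop:local}. We single out two special cases.

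\begin{coroll}\label{cor:mic}
The category of all algebraic vector bundles with flat connection on $U$, regular or not, is tensor equivalent to the full subcategory of $\Cat_0(U)$ of Higgs bundles whose residues have purely imaginary eigenvalues. The equivalence identifies algebraic de Rham cohomology with the cohomology of the Higgs bundle.
\end{coroll}

\begin{coroll}\label{cor:nilp}
In every dimension, logarithmic flat bundles on $(X,D)$ with nilpotent residues are tensor equivalent to $\mu_L$-semistable logarithmic Higgs bundles with nilpotent residues satisfying \eqref{eq:vanishing}. Corresponding bundles have conjugate residues at each smooth point of $D$.
\end{coroll}

For $n=1$, the existence of an exact equivalence in Corollary \ref{cor:nilp} is the main theorem of \cite{Tra26b}.

\subsection{Earlier approaches}
In the projective case Simpson controls extensions through formality, which he deduces from the K\"ahler identities. This argument is not available on an open variety. Tran instead degenerates a bundle to its semisimplification. He moves the degeneration to the Higgs side by a formal isomorphism of framed moduli spaces due to Bakker, Brunebarbe and Tsimerman \cite{BBT24}, and then algebraizes it. His method uses the Deligne--Hitchin space along the nilpotent locus and a cohomology comparison on curves. It leaves higher dimensions and cup products open.

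For nilpotent residues in higher dimension, \cite{BBT24} and \cite{Tra26a} compare the coarse moduli spaces, whose points are the polystable objects. Related mixed twistor structures on relative Malcev homotopy types were constructed by Pridham \cite{Pri11}.

\subsection{A sketch of the proof}
We use no moduli spaces. Let $\Tw(U)$ be Mochizuki's category of admissible variations of mixed twistor structure. Restricting a variation to one value of $\lambda$ gives a functor $s_\lambda\colon\Tw(U)\to\Cat_\lambda(U)$. We show that $\Cat_\lambda(U)$ can be rebuilt from $\Tw(U)$ in a way that does not involve $\lambda$.

Section \ref{sec:semistable} shows that every object of $\Cat_\lambda(X,D)$ is an iterated extension of harmonic bundles. This is the filtered, wild analogue of \cite[Theorem 2]{Sim92}. Section \ref{sec:comparison} shows that the groups $H^i(X,s_\lambda\scr V)$ are the fibers of one mixed twistor structure, at every $\lambda$ without exception. Such logarithmic comparisons for twistor modules have been studied by Wei \cite{Wei22}. We prove the form we need by a Koszul argument in the style of Calder\'on-Moreno \cite{CM99}.

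In degree $0$, the comparison describes all morphisms between objects $s_\lambda\scr V$. In degree $1$, it shows that every extension of such objects is pulled back from the specialization of a single extension in $\Tw(U)$. Hence every object of $\Cat_\lambda(U)$ is the image of a morphism $s_\lambda\scr V\to s_\lambda\scr W$. The fibers of a mixed twistor structure over $\CC$ are canonically isomorphic, so we can move this morphism from $\lambda$ to $\mu$ and take its image there. Section \ref{sec:functor} carries this out using modules over the regular representation of the Tannaka group of mixed twistor structures.

The use of universal extensions goes back to Hain and Zucker \cite{HZ87}; see D'Addezio--Esnault \cite{DE22} and Jacobsen \cite{Jac22} for Tannakian versions in Hodge theory. Modules over the regular representation give the standard quotient of a Tannakian category, see \cite{Mil07}. Comparing $\lambda=0$ with $\lambda=1$ by trivializing twistor structures over $\CC$ is an idea we take from \cite{BBT24,Tra26b}.

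\begin{remark}
The deep inputs are Mochizuki's results, stated in Theorems \ref{thm:mtm} and \ref{thm:kh}. We do not use the main theorem of \cite{Tra26b}, and we do not compare the two functors on curves. Part (4) of Theorem \ref{thm:main} concerns cohomology; we do not claim an equivalence of differential graded categories.
\end{remark}

\section{Preliminaries on filtered bundles and twistor theory}

A compactification $(X,D)$ of $U$ is always smooth and projective, with simple normal crossing boundary $D=\sum_{i\in\Lambda}D_i$. Any two are dominated by a third, and any morphism of varieties extends to suitable compactifications. Local coordinates are chosen so that $D=\{z_1\cdots z_\ell=0\}$. We write $\Omega^p_{\log}=\Omega^p_X(\log D)$, and $\one$ for the unit of a tensor category.

\subsection{Good filtered $\lambda$-flat bundles}\label{sec:filtered}
Our conventions are those of \cite[\S2]{Moc21}.

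\begin{definition}
A \emph{filtered bundle} is a locally free $\OO_X(*D)$-module $V$ with lattices $P_aV$, $a\in\RR^\Lambda$, of the following local form. There are a frame $(e_j)$, called \emph{adapted}, and weights $a_j\in\RR^\ell$ such that
\[
P_aV=\{v : |v|=O(|z|^{-a})\}.
\]
Here the norm is the one for which the $e_j$ are orthogonal and $|e_j|=|z|^{-a_j}$.
\end{definition}

The norms given by two adapted frames are mutually bounded. Morphisms are the locally bounded maps. Sums, tensor products, duals and pullbacks are defined by the same operations on norms. A \emph{subbundle} is a submodule which is locally spanned by part of an adapted frame. A saturated submodule $F\subset V$ carries the lattices $P_aF=F\cap P_aV$, and it is a subbundle outside a set of codimension two.

The Chern character is given by the formula of Iyer and Simpson \cite{IS08}:
\begin{equation}\label{eq:ch}
\ch(V)=\frac{\int_{[0,1]^\Lambda}e^{-a\cdot D}\ch(P_aV)\,da}{\int_{[0,1]^\Lambda}e^{-a\cdot D}\,da}.
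\end{equation}
In degrees at most two it agrees with Mochizuki's definition \cite{Tah10}. It commutes with pullback. For rational weights this holds because $\ch(V)$ is the Chern character of a vector bundle on a root stack. The general case follows by approximation, since \eqref{eq:ch} is continuous in the weights. We put $\deg F=c_1(F)\cdot L^{n-1}$.

A \emph{flat $\lambda$-connection} is a map $\DD\colon V\to\Omega_X^1\otimes V$ with $\DD(fv)=\lambda\,df\otimes v+f\DD v$ and $\DD^2=0$. We write $\delta_i=\DD_{z_i\partial_i}$ for $i\le\ell$ and $\delta_i=\DD_{\partial_i}$ for $i>\ell$. Stability and semistability are tested on saturated $\DD$-invariant submodules.

\begin{definition}
A finite set $\II\subset\OO(*D)_P/\OO_P$ is \emph{good} if its nonzero elements and the nonzero differences of its elements have the form $z^{-m}\cdot(\text{unit})$ with $0\ne m\in\ZZ^\ell_{\ge0}$, and the exponents of the differences are totally ordered. A filtered $\lambda$-flat bundle $V$ is \emph{unramified} at $P\in D$ if there are a good set $\II$ and a decomposition of filtered $\lambda$-flat bundles
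\begin{equation}\label{eq:formal}
V\otimes\widehat\OO_P=\bigoplus_{\fa\in\II}V_\fa,\qquad (\DD-d\fa)P_aV_\fa\subset\Omega^1_{\log}\otimes P_aV_\fa .
\end{equation}
It is \emph{good} if, at each $P\in D$, it becomes unramified on a local Kummer cover $z_i=w_i^e$ $(i\le\ell)$. The $\fa$ with $V_\fa\neq 0$ are its \emph{irregular values}.
\end{definition}

Pullbacks of good bundles are good. In the situation of \eqref{eq:formal}, let ${}^i\Gr_bV_\fa$ be the fiber at $P$ of the graded piece of weight $b$ along $z_i=0$, the other indices being $0$. The \emph{residue} is the endomorphism of this vector space induced by $\delta_i-z_i\partial_i\fa$. We denote its generalized $\beta$-eigenspace by ${}^i\Gr_{(b,\beta)}V_\fa$. The \emph{spectrum} consists of the pairs $(b,\beta)$ for which one of these spaces is nonzero. For a ramified bundle, all of this refers to a Kummer cover.

\begin{lemma}\label{lem:formal}
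The decomposition \eqref{eq:formal} is respected by morphisms of good bundles, and its projectors preserve saturated invariant submodules. In particular, an invariant subbundle of a good bundle is good, and so is the quotient.
\end{lemma}

\begin{proof}
It suffices to show that summands with distinct irregular values $\fa,\fb$ have no common nonzero subquotient over the fraction field of $\widehat\OO_P$. Choose $i$ such that $\fa-\fb$ has a pole along $z_i=0$. Then $z_i\partial_i(\fa-\fb)$ has a pole there too. Over the discrete valuation ring of $(z_i)$, a common subquotient has one lattice stable under $\delta_i-z_i\partial_i\fa$ and another stable under $\delta_i-z_i\partial_i\fb$. Their determinants differ by a power of $z_i$. Hence $z_i\partial_i(\fa-\fb)$ is regular along $z_i=0$, a contradiction.
\end{proof}

\subsection{Mixed twistor structures}
A \emph{mixed twistor structure} \cite{Sim97} is a vector bundle $K$ on $\PP^1$ with a finite increasing filtration $W$ by subbundles, such that $\Gr^W_kK$ is a sum of copies of $\OO(k)$. These form a Tannakian category $\MTS$. The fiber at $\lambda$ is a fiber functor $\omega_\lambda$. The next lemma is a form of the splitting in \cite[Lemma 4.15]{BBT24}.

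\begin{lemma}\label{lem:omega}
There is a fiber functor $\omega$ on $\MTS$ with canonical tensor isomorphisms $\omega\simeq\omega_\lambda$ for all $\lambda\in\CC$.
\end{lemma}

\begin{proof}
Put $\widetilde K=\sum_kW_kK(-k\cdot\infty)\subset K(*\infty)$. This construction commutes with tensor products and does not change $K$ over $\CC$. The bundle $\widetilde K$ is an iterated extension of trivial bundles on $\PP^1$, so it is trivial. Take $\omega(K)=H^0(\PP^1,\widetilde K)$ and evaluate at $\lambda$.
\end{proof}

From now on we identify $\omega_\lambda$ with $\omega$. Let $G=\operatorname{Aut}^\otimes(\omega)$, so that $\Ind\MTS$ is the category of all rational representations of $G$. Let $B$ be the regular representation, a commutative algebra in $\Ind\MTS$. Put $R=\omega(B)=\OO(G)$, and regard $\CC$ as an $R$-module by evaluation at the identity. A $B$-module $M$ in $\Ind\MTS$ is a $G$-equivariant quasi-coherent sheaf on $G$. Therefore
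\begin{equation}\label{eq:hopf}
M\simeq B\otimes M^G,\qquad \omega(M)\text{ is free over }R,\qquad M^G\xrightarrow{\ \sim\ }\omega(M)\otimes_R\CC .
\end{equation}

\subsection{Twistor modules and admissible variations}
Let $\scr R$ be the sheaf of rings on $X\times\CC$ generated by $\OO$ and $\lambda T_X$. Let $\scr R_{\log}$ be the subring generated by $\OO$ and $\lambda T_X(-\log D)$. A mixed twistor $\mathcal D$-module is a filtered triple of two $\scr R$-modules and a pairing. We denote its covariant $\scr R$-module, which is flat over $\CC$, by the same letter.

Let $\MTM(U)$ be the abelian category of graded-polarizable algebraic mixed twistor $\mathcal D$-modules on $U$ \cite[\S14.1]{Moc15}. On any compactification, its objects are the localizations along $D$ of mixed twistor $\mathcal D$-modules on $X$. Each object $\scr M$ has a canonical extension $\scr M[*D]$ to $X$, and this extension is exact in $\scr M$. The functor $\Gr^W$ is exact, and pure objects are semisimple.

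An \emph{admissible variation} on $(X,D)$ \cite[\S9.1]{Moc15} is a filtered triple $(\scr V,W)$ of locally free $\OO(*D)$-modules satisfying three conditions. Each $\Gr^W_k\scr V$ is the variation of weight $k$ attached to a good wild harmonic bundle. The triple has a good KMS structure compatible with $W$. Finally, relative monodromy filtrations exist along the smooth part of $D$.

We use the KMS structure in the following form \cite[\S\S5.1--5.2]{Moc15}. For $\lambda_0\in\CC$ and a small disc $\Delta$ around it, $\scr V|_{X\times\Delta}$ has a canonical filtration, denoted $\mathcal Q^{(\lambda_0)}_*$ by Mochizuki and $P_*$ here. It makes $\scr V$ a holomorphic family of good filtered $\lambda$-flat bundles, in which the $W_k$ are subbundles. We write
\[
s_{\lambda_0}\scr V
\]
for the member of this family at $\lambda_0$. The functor $s_{\lambda_0}$ commutes with $\Gr^W$, tensor products, duals and pullbacks. The irregular values of $s_\lambda\scr V$ do not depend on $\lambda$. Its spectrum is the image of the countable spectrum of $s_0\scr V$ under the bijection
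\begin{equation}\label{eq:kms}
\fk_\lambda(a,\alpha)=\bigl(a+2\operatorname{Re}(\lambda\bar\alpha),\ \alpha-a\lambda-\bar\alpha\lambda^2\bigr).
\end{equation}

Let $\Tw(X,D)$ be the category of admissible variations on $(X,D)$, and let $\Tw(U)$ be the union over all compactifications. Write $\ul K$ for the constant variation with fiber $K\in\MTS$.

\begin{theorem}[Mochizuki \cite{Moc15}]\label{thm:mtm}\leavevmode
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item \textup{(\S\S9.1, 10.3, Chapter 15.)} $\Tw(X,D)$ is a full subcategory of $\MTM(U)$, closed under kernels, cokernels and duals. $\Tw(U)$ is a rigid abelian tensor category, stable under pullback.

\item \textup{(\S\S9.1, 11.1.)} A filtered locally free triple whose associated graded is admissible on $(X,D)$ is admissible as soon as its restrictions to the curves transverse to the smooth part of $D$ are. On a disc, a locally free localization of a mixed twistor $\mathcal D$-module is admissible.

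\item \textup{(\S5.3.)} For $\scr V\in\Tw(X,D)$ we have, over $X\times\Delta$,
\[
\scr V[*D]=\scr R\otimes_{\scr R_{\log}}\bigl(\scr R_{\log}\cdot P_{(1,\dots,1)}\scr V\bigr).
\]

\item \textup{(\S\S7.2, 14.3.)} The functor $D^b(\MTS)\to D^b(\MTM(U))$, $K\mapsto\ul K$, has a right adjoint. Its cohomology $\bH^i\colon\MTM(U)\to\MTS$ is given over $\CC$, as a $\delta$-functor, by
\[
\bH^i(\scr M)|_\CC=R^iq_*(\Omega^\bullet_X\otimes\scr M[*D]),\qquad q\colon X\times\CC\to\CC.
\]
The evident isomorphism $K\otimes\bH^i(\scr M)\simeq\bH^i(\ul K\otimes\scr M)$ holds in $\MTS$.

\item \textup{(\S11.3.)} Tensoring with an admissible variation is an exact endofunctor of $\MTM(U)$.

\item \textup{(\S\S7.2, 9.1.)} Let $X$ be a curve, $P\in D$, and $u\in\RR\times\CC$. On variations unramified at $P$, nearby cycles give functors $\psi_{\fa,u}$ to $\MTS$ and natural morphisms $\psi_{\fa,u}\to\psi_{\fa,u}\otimes\OO(2)$, compatible with tensoring by constant variations. Their fibers at $\lambda$ are $\Gr_{\fk_\lambda(u)}(s_\lambda\scr V)_\fa$ and a fixed nonzero multiple of the nilpotent part of the residue.
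\end{enumerate}
\end{theorem}

In (T4) we have shifted the direct image, and twisted it by a rank one twistor structure, so that $\bH^0(\one)=\one$.

\begin{lemma}\label{lem:extension}
Let $\scr M\in\MTM(U)$. If $\Gr^W\scr M$ lies in $\Tw(X,D)$, then so does $\scr M$. In particular, if $\scr V'\oplus\scr V''\in\Tw(X,D)$, then every extension of $\scr V''$ by $\scr V'$ in $\MTM(U)$ lies in $\Tw(X,D)$.
\end{lemma}

\begin{proof}
The triple $\scr M$ is locally free, being an iterated extension of locally free triples. A germ of transverse curve is $\{z_2=\dots=z_n=0\}$ in coordinates with $D=\{z_1=0\}$. On a locally free triple, the nearby cycle functor along $z_j$, $j\ge2$, is restriction to $z_j=0$, and its nilpotent operator is zero. Nearby cycles preserve mixed twistor $\mathcal D$-modules. So the restriction of $(\scr M,W)$ to the curve is the localization of such a module, and (T2) gives the first claim. For an extension we have $\Gr^W\scr M\simeq\Gr^W(\scr V'\oplus\scr V'')$, which gives the second.
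\end{proof}

\subsection{Harmonic bundles}
Call a filtered $\lambda$-flat bundle \emph{harmonic} if it is $s_\lambda\scr E$, where $\scr E$ is the weight $0$ variation of a good wild harmonic bundle on $(X,D)$. The Simpson--Mochizuki correspondence is $s_\lambda\scr E\mapsto s_\mu\scr E$.

\begin{theorem}[{Mochizuki \cite[Theorem 1.1, \S3, \S6]{Moc21}}]\label{thm:kh}
Let $V$ be a good filtered $\lambda$-flat bundle of rank $r$ on $(X,D)$, and let $L$ be ample.
\begin{enumerate}
\item $V$ is harmonic if and only if it is $\mu_L$-polystable and satisfies \eqref{eq:vanishing}.
\item $V$ is $\mu_L$-(semi)stable if and only if, for arbitrarily large $m$, its restriction to a general complete intersection curve of members of $|L^m|$ is (semi)stable.
\item If $n=2$ and $V$ is $\mu_L$-stable, then $2r\ch_2(V)\le c_1(V)^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Mochizuki states (1) for the bundle $\mathcal P_*\mathcal E^\lambda$ defined by the growth of the harmonic norm. One has $s_\lambda\scr E=(\mathcal P_*\mathcal E^\lambda)^{(T)}$ with $T=(1+|\lambda|^2)^{-1}$. Here $V\mapsto V^{(T)}$ multiplies the irregular values by $T$ and keeps the Stokes data \cite[\S\S4.5, 11.1]{Moc11}. It is the identity if $\lambda=0$ or $V$ is logarithmic. In general it is an invertible tensor functor commuting with pullback. It preserves $\ch$, since the lattices vary continuously with $T$. So it preserves (semi)stability on curves, and then in every dimension by (2). The two forms of (1) are therefore equivalent.
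\end{remark}

\section{Semistable bundles with vanishing characteristic numbers}\label{sec:semistable}

\subsection{The surface case}
We allow a nef polarization, because we will later have to resolve singular surfaces.

\begin{lemma}\label{lem:surface}
Let $n=2$, and let $H$ be a nef divisor with $H^2>0$. Let $V$ be a $\mu_H$-semistable good filtered $\lambda$-flat bundle with $c_1(V)\cdot H=0$. Then $\ch_2(V)\le0$. If equality holds, every saturated invariant $F\subset V$ with $c_1(F)\cdot H=0$ is a subbundle, $c_1(F)$ is numerically trivial, and $\ch_2(F)=0$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is $\mu_H$-stable. The weights of $V$ are finite in number modulo $\ZZ$, so the $H$-degrees of its submodules lie in finitely many cosets of $\ZZ$. Thus the $H$-slopes of proper nonzero saturated invariant submodules are at most some $-\eta<0$. For a fixed ample $A$, their $A$-slopes are bounded above. Hence $V$ is stable for the ample class $kH+A$ when $k$ is large. Theorem \ref{thm:kh}(3) and the Hodge index theorem give
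\[
2r\ch_2(V)\le c_1(V)^2\le0,
\]
and equality forces $c_1(V)$ to be numerically trivial. This settles the stable case.

In general we use induction on the rank. Let $F$ be any proper nonzero saturated invariant submodule of $H$-degree $0$. Define $Q$ by $P_aQ=(P_aV/P_aF)^{\vee\vee}$. The sheaves $P_aF$ and $P_aQ$ are reflexive, hence locally free.

We check that $F$ and $Q$ have adapted frames. Let $E$ be $P_0F$ or $P_0Q$. If $E'$ is one of the lattices between $E(-D_i)$ and $E$, then $E/E'$ has projective dimension at most one, so it is a vector bundle on $D_i$. The lattices therefore define a flag of subbundles of $E|_{D_i}$. At a crossing point, choose a basis of the fiber adapted to both flags. Extend it to an adapted frame on each branch, and lift to a frame of $E$. This frame is adapted, because reflexive sheaves are determined in codimension one. At a smooth point of $D$ the same argument applies with one flag.

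Next, $F$ and $Q$ are good. Indeed, outside a finite set $F$ is a subbundle with quotient $Q$. On a Kummer cover, Lemma \ref{lem:formal} shows that the projectors $p_\fa$ of \eqref{eq:formal} act generically on the completions of $F$ and $Q$. In codimension one they preserve the lattices, and $\DD-\sum d\fa\,p_\fa$ is logarithmic. Both statements then hold everywhere, by reflexivity.

The bundles $F$ and $Q$ are $\mu_H$-semistable of degree $0$. By \eqref{eq:ch}, $c_1(V)=c_1(F)+c_1(Q)$ and
\[
\ch_2(V)=\ch_2(F)+\ch_2(Q)-\int_{[0,1]^\Lambda}\operatorname{length}\operatorname{coker}(P_aV\to P_aQ)\,da .
\]
By induction $\ch_2(V)\le0$. If equality holds, all three terms vanish, and $c_1(F)$, $c_1(Q)$ and $c_1(V)$ are numerically trivial. The integrand is periodic, and constant on a small box $\prod[a_i,a_i+\epsilon)$ at each $a$. So $P_aV\to P_aQ$ is surjective for every $a$. Lifting an adapted frame of $Q$ gives a local filtered splitting, so $F$ is a subbundle.
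\end{proof}

\subsection{Arbitrary dimension}

\begin{prop}\label{prop:subbundle}
Let $V\in\Cat_\lambda(X,D)$, and let $F\subset V$ be saturated, invariant and of degree $0$. Then $F$ is a subbundle, and $F$ and $V/F$ lie in $\Cat_\lambda(X,D)$.
\end{prop}

\begin{proof}
For $n\le1$ this follows from Lemma \ref{lem:formal}, so let $n\ge2$. Let $r$ be the rank of $F$, and let $\sigma\colon\det F\to\bigwedge^rV$ be the corresponding saturated submodule of rank one. Its lattices are invertible, so $\det F$ is a filtered line bundle.

Fix $P\in X$ and adapted frames near $P$. The function $|\sigma|^2$ is a sum of terms $|g_J|^2|z|^{2c_J}$ with $g_J$ holomorphic and $c_J\ge0$, one for each Pl\"ucker coordinate. In particular it is continuous at $P$. Suppose it is nonzero at $P$, so that some term $J$ is nonzero there. By Cramer's rule, $F$ is then the graph of a bounded map from the span of the $e_j$ with $j\in J$ to the span of the other $e_j$. So $F$ is a subbundle at $P$. We must therefore show that $|\sigma|(P)\ne0$.

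By Theorem \ref{thm:kh}(2), choose a smooth connected curve $C$, cut out by $n-1$ general sections of a very ample $L^m$, on which $V$ is semistable. We may assume that $C$ is transverse to $D$, misses $P$, and lies in the locus where $F$ is a subbundle. The linear combinations of these sections which vanish at $P$ cut out a scheme $S\ni P$, on which $C$ is an ample Cartier divisor. Hence $S$ is an irreducible surface, smooth along $C$, of class $(mL)^{n-2}$. Let $f\colon\widetilde S\to S\subset X$ be a log resolution of $(S,S\cap D)$ which is an isomorphism near $C$.

Put $H=f^*L^m=[C]$. The good bundle $f^*V$ is $\mu_H$-semistable, because $V|_C$ is semistable. It satisfies $c_1\cdot H=0$ and $\ch_2=0$. Let $F'\subset f^*V$ be the saturated submodule which agrees generically with $f^*F$. Since $f^*\sigma$ factors through $\det F'$, we have
\[
c_1(F')=f^*c_1(F)+Z,
\]
where $Z$ is the effective real divisor of zeros of $f^*\det F\to\det F'$. Semistability gives $Z\cdot H\le0$. Thus $Z$ is contracted by $f$, and $F'$ has $H$-degree $0$.

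By Lemma \ref{lem:surface}, $F'$ is a subbundle, $c_1(F')$ is numerically trivial, and $\ch_2(F')=0$. Hence $Z^2=-Z\cdot f^*c_1(F)=0$, and the Hodge index theorem gives $Z=0$. So $|f^*\sigma|$ is bounded below near $f^{-1}(P)$, and $|\sigma|(P)\neq0$.

As $P$ was arbitrary, $F$ is a subbundle. Then $f^*F=F'$, so $\ch_2(F)\cdot L^{n-2}=0$. The remaining claims follow from Lemma \ref{lem:formal} and the additivity of $\ch$.
\end{proof}

\begin{coroll}\label{cor:tannakian}\leavevmode
\begin{enumerate}
\item A good filtered $\lambda$-flat bundle lies in $\Cat_\lambda(X,D)$ if and only if it has a filtration by invariant subbundles with harmonic quotients. In particular, $\Cat_\lambda(X,D)$ does not depend on $L$ and is stable under pullback.
\item $\Cat_\lambda(U)$ is Tannakian, with fiber functor $V\mapsto V_x$ for any $x\in U$. Its short exact sequences are given by subbundles and their quotients.
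\item $\Cat_\lambda(X,D)$ is a full subcategory of $\Cat_\lambda(U)$, closed under subquotients.
\item $s_\lambda\colon\Tw(U)\to\Cat_\lambda(U)$ is an exact tensor functor.
\end{enumerate}
\end{coroll}

\begin{proof}
(1) Proposition \ref{prop:subbundle} gives a filtration with stable quotients in $\Cat_\lambda(X,D)$, and these are harmonic by Theorem \ref{thm:kh}(1). Conversely, semistability and \eqref{eq:vanishing} pass to extensions. Pullbacks of harmonic bundles are harmonic by (T1).

(2) Morphisms are the bounded horizontal maps over $U$. So pullback to a larger compactification is fully faithful, and the union $\Cat_\lambda(U)$ makes sense. An object has the same irregular values as its harmonic graded bundle. By (T1) and (1), duals, sums and tensor products therefore lie in $\Cat_\lambda(X,D)$ on a suitable compactification.

Let $g\colon V\to W$ be a morphism, $F$ its kernel, and $I$ the saturation of its image. Then $0\le-\deg F\le\deg I\le0$. So $F$ and $I$ are subbundles, by Proposition \ref{prop:subbundle}. The determinant of $V/F\to I$ is a nonzero map of filtered line bundles of equal degree, hence an isomorphism. Thus $V/F\simeq I$. This shows that $\Cat_\lambda(U)$ is abelian, and that $V\mapsto V_x$ is exact and faithful.

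(3) A subobject of $V\in\Cat_\lambda(X,D)$ is a subbundle $F'\subset\pi^*V$ on some larger compactification $\pi\colon X'\to X$. Let $F\subset V$ be the saturated submodule with the same restriction to $U$. Then $\deg F=c_1(F')\cdot(\pi^*L)^{n-1}$. This vanishes, because $c_1(F')\cdot A^{n-1}=0$ for every ample $A$, by (1). Proposition \ref{prop:subbundle} now applies to $F$, and $\pi^*F=F'$.

(4) The weight filtration and (1) show that $s_\lambda$ takes values in $\Cat_\lambda(U)$. Exactness can be checked at $x$, where $(s_\lambda\scr V)_x=\omega(\scr V_x)$.
\end{proof}

\section{A de Rham--Dolbeault comparison with irregular coefficients}\label{sec:comparison}

\subsection{The logarithmic complex}\label{sec:complex}
For a good filtered $\lambda$-flat bundle $V$, put
\[
C^p(V)=\{v\in\Omega^p_{\log}\otimes P_0V:\ \DD v\in\Omega^{p+1}_{\log}\otimes P_0V\},\qquad H^i(X,V)=\mathbb H^i(X,C^\bullet(V)).
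\]
This is modeled on Kontsevich's complex, see \cite{ESY17}. The wedge product $C^\bullet(V)\otimes C^\bullet(W)\to C^\bullet(V\otimes W)$ defines the cup product. Note that $H^0(X,V)=\Hom(\one,V)$.

We also need a larger complex. Put
\[
F_kV=\sum_{|I|\le k}\delta^IP_0V,\qquad F_\infty V=\bigcup_kF_kV,\qquad \widetilde C^\bullet(V)=\Omega^\bullet_{\log}\otimes F_\infty V .
\]
The $F_kV$ are coherent $\OO$-modules, independent of coordinates. These definitions, and the next lemma, apply equally to the family $\scr V|_{X\times\Delta}$ of an admissible variation.

\begin{lemma}\label{lem:complex}
Each $F_kV$ is locally free, is exact in $V$, and commutes with restricting a family to one value of $\lambda$. The inclusion $C^\bullet(V)\subset\widetilde C^\bullet(V)$ is a quasi-isomorphism. In particular, a short exact sequence of good bundles gives a long exact sequence of the groups $H^i(X,-)$.
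\end{lemma}

\begin{proof}
The claims about sheaves are local. All of these sheaves are the Galois invariants of their analogues on a Kummer cover, so we may assume that $V$ is unramified. For $\fa\neq0$ we have $d\fa=z^{-m_\fa}\eta_\fa$, where $\eta_\fa$ is a nowhere vanishing section of $\Omega^1_{\log}$. Put $m_0=0$. By induction on $k$,
\begin{equation}\label{eq:Fk}
F_kV\otimes\widehat\OO_P=\bigoplus_\fa z^{-km_\fa}P_0V_\fa .
\end{equation}
Together with Lemma \ref{lem:formal} and faithful flatness, this gives the first sentence.

For $k\ge1$, the operator $\DD$ induces $\OO$-linear maps
\[
\Omega^{p-1}_{\log}\otimes F_{k-1}\longrightarrow\Omega^p_{\log}\otimes F_k/F_{k-1}\longrightarrow\Omega^{p+1}_{\log}\otimes F_{k+1}/F_k .
\]
This sequence is exact in the middle. Indeed, after completion the middle term has no summand with $\fa=0$. On the other summands both maps are $z^{-m_\fa}\eta_\fa\wedge$, and the Koszul complex of $\eta_\fa$ is split exact.

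Now let $v$ be a germ of $\widetilde C^p(V)$ with $\DD v\in C^{p+1}(V)$. Using this exactness repeatedly, we subtract coboundaries from $v$ until its coefficients lie in $F_0V=P_0V$. Then $v\in C^p(V)$. So $\widetilde C^\bullet/C^\bullet$ is acyclic.
\end{proof}

\begin{lemma}\label{lem:meromorphic}
If the spectrum of $V$ contains no pair $(b,0)$ with $b>0$, then the inclusion $C^\bullet(V)\subset\Omega_X^\bullet\otimes V$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Again we may assume that $V$ is unramified. The module $V$ is the union of the $F_\infty V(E)$, for effective divisors $E$ supported on $D$. So it suffices to show that the logarithmic de Rham complex of $M=F_\infty V(E+D_i)/F_\infty V(E)$ is acyclic. This is the Koszul complex of the commuting operators $\delta_j$ on $M$, and $\delta_i$ acts $\OO$-linearly.

We compute after completion, using \eqref{eq:Fk}. If $\fa$ has a pole along $D_i$, its summand of $M$ is zero. On any other summand, $\delta_i$ preserves the filtration by weights along $D_i$. It acts on the graded pieces by localizations of residues of weights $b>0$, and these are invertible. Hence $\delta_i$ is bijective on $M$, and the Koszul complex is acyclic.
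\end{proof}

\subsection{The comparison}

\begin{prop}\label{prop:comparison}
Let $\scr V\in\Tw(X,D)$ and $\lambda_0\in\CC$. There are natural isomorphisms
\[
\bH^i(\scr V)|_\Delta\simeq R^iq_*C^\bullet(\scr V),\qquad \omega_{\lambda_0}\bH^i(\scr V)\simeq H^i(X,s_{\lambda_0}\scr V).
\]
They are compatible with the maps to the cohomology of the meromorphic complex $\Omega_X^\bullet\otimes\scr V$.
\end{prop}

\begin{proof}
Work over $X\times\Delta$, and put $\scr N=F_\infty\scr V(D)$. By (T3), $\scr V[*D]=\scr R\otimes_{\scr R_{\log}}\scr N$. By Lemma \ref{lem:complex}, $\scr N$ is flat over $\OO$. Hence the Spencer complex
\[
\scr R_{\log}\otimes_\OO{\textstyle\bigwedge^\bullet}T_X(-\log D)\otimes_\OO\scr N
\]
is a flat resolution of $\scr N$ over $\scr R_{\log}$. Apply $\scr R\otimes_{\scr R_{\log}}-$, and filter the $p$-th term by the order in $\scr R$ plus $p$. The associated graded is the Koszul complex of $\scr N[\xi_1,\dots,\xi_n]$ for the sequence
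\[
z_1\xi_1,\ \dots,\ z_\ell\xi_\ell,\ \xi_{\ell+1},\ \dots,\ \xi_n .
\]
This sequence is regular in $\OO[\xi]$ and $\scr N$ is flat, so there is no higher homology. Thus $\scr V[*D]=\scr R\otimes^L_{\scr R_{\log}}\scr N$, and
\[
(\Omega_X^\bullet\otimes\scr V[*D])[n]\simeq\Omega_X^n\otimes^L_{\scr R}\scr V[*D]\simeq\Omega_X^n\otimes^L_{\scr R_{\log}}\scr N\simeq\widetilde C^\bullet(\scr V)[n].
\]
The last step uses the Spencer complex and the identity $\Omega_X^n(D)\otimes\bigwedge^pT_X(-\log D)=\Omega^{n-p}_{\log}$. Applying the same steps to the inclusion $\scr N\subset\scr V$ gives the stated compatibility. The first isomorphism now follows from (T4) and Lemma \ref{lem:complex}.

Lemma \ref{lem:complex} also gives an exact sequence
\[
0\to\widetilde C^\bullet(\scr V)\xrightarrow{\lambda-\lambda_0}\widetilde C^\bullet(\scr V)\to\widetilde C^\bullet(s_{\lambda_0}\scr V)\to0 .
\]
Since $\bH^{i+1}(\scr V)$ is a vector bundle, $\lambda-\lambda_0$ is injective on it. The long exact sequence gives the second isomorphism.
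\end{proof}

\begin{lemma}\label{lem:yoneda}
For $\scr V\in\Tw(U)$ and $i\ge0$, there are $K\in\MTS$ and a morphism $\ul K\to\scr V[i]$ in $D^b(\MTM(U))$ which induces a surjection $K=\bH^0(\ul K)\to\bH^i(\scr V)$.
\end{lemma}

\begin{proof}
Represent the image of $\scr V$ under the right adjoint in (T4) by a complex $A^\bullet$ in $\MTS$. Let $K$ be its cycles in degree $i$, and take the morphism adjoint to $K\to A^\bullet[i]$.
\end{proof}

\subsection{Cup products}

\begin{prop}\label{prop:cup}
Suppose that $\scr V$, $\scr W$ and $\scr V\otimes\scr W$ lie in $\Tw(X,D)$. There is a morphism $\bH^i(\scr V)\otimes\bH^j(\scr W)\to\bH^{i+j}(\scr V\otimes\scr W)$ in $\MTS$ whose fiber at every $\lambda\in\CC$ is the cup product.
\end{prop}

\begin{proof}
For $\scr M\in\MTM(U)$, the map $\scr M[*D]\to\scr M$ induces a morphism of $\delta$-functors
\[
\rho_\lambda\colon\omega_\lambda\bH^\bullet(\scr M)\to\mathbb H^\bullet(X,\Omega_X^\bullet\otimes\scr M|_\lambda).
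\]
For $u\neq(0,0)$, the second component of $\fk_\lambda(u)$ is a nonzero polynomial in $\lambda$. By Lemma \ref{lem:meromorphic} and Proposition \ref{prop:comparison}, $\rho_\lambda$ is therefore bijective for $\scr M=\scr V\otimes\scr W$ and all $\lambda$ outside a countable set.

Take $\ul K\to\scr V[i]$ and $p\colon K\twoheadrightarrow\bH^i(\scr V)$ as in Lemma \ref{lem:yoneda}. Represent the first map by a Yoneda extension, or by a morphism if $i=0$, and tensor it with $\scr W$ using (T5). The iterated connecting map is a morphism in $\MTS$,
\[
m\colon K\otimes\bH^j(\scr W)\to\bH^{i+j}(\scr V\otimes\scr W).
\]
Cup products in de Rham cohomology commute with connecting maps. So, after fixing the sign of $m$, we have $\rho_\lambda m(k\otimes w)=\rho_\lambda p(k)\cup\rho_\lambda w$.

On a disc $\Delta$ around any $\lambda_0$, the product on $C^\bullet$ gives a map of vector bundles $m'\colon\bH^i(\scr V)\otimes\bH^j(\scr W)\to\bH^{i+j}(\scr V\otimes\scr W)$. Its fiber at $\lambda_0$ is the cup product, and $\rho_\lambda m'(v\otimes w)=\rho_\lambda v\cup\rho_\lambda w$. Thus $m=m'\circ(p\otimes1)$ outside a countable set, and hence on all of $\Delta$. It follows that $m$ factors through $p\otimes1$, and the induced morphism has the required fibers.
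\end{proof}

\section{Construction of the equivalence and its properties}\label{sec:functor}

\subsection{Morphisms and universal extensions}
By (T4), $\Hom(\ul K,\scr H)=\Hom(K,\bH^0(\scr H))$ for $\scr H\in\Tw(U)$. Let $e\colon\ul{\bH^0(\scr H)}\to\scr H$ be the counit.

\begin{lemma}\label{lem:hom}
The morphism $s_\lambda(e)$ induces a bijection $\omega\bH^0(\scr H)\to\Hom(\one,s_\lambda\scr H)$.
\end{lemma}

\begin{proof}
By the naturality in Proposition \ref{prop:comparison}, this map is identified with the fiber of $\bH^0(e)$ at $\lambda$. So it is surjective, by the triangle identity of the adjunction. Its source and target have the same dimension, by the same proposition.
\end{proof}

Let $\II$ be the system of irregular values of a good bundle on $(X,D)$. Write $\Tw(X,D;\II)$ and $\Cat_\lambda(X,D;\II)$ for the full subcategories of objects whose irregular values lie in $\II$ at every point. They are closed under direct sums, so they are abelian.

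\begin{prop}\label{prop:embedding}
Every $V\in\Cat_\lambda(X,D;\II)$ is a subobject of $s_\lambda\scr V$ for some $\scr V\in\Tw(X,D;\II)$. It is also a quotient of such an object.
\end{prop}

\begin{proof}
The second claim follows from the first, applied to the dual of $V$. We prove the first by induction on the rank. By Corollary \ref{cor:tannakian}(1), there is an exact sequence $0\to V'\to V\to s_\lambda\scr E\to0$ with $0\ne\scr E\in\Tw(X,D;\II)$. By induction, $V'$ embeds in some $s_\lambda\scr V'$ with $\scr V'\in\Tw(X,D;\II)$. Pushing out, we may assume that $V'=s_\lambda\scr V'$.

Put $\scr H=\scr V'\otimes\scr E^\vee\in\Tw(U)$. Lemma \ref{lem:yoneda} with $i=1$ gives an extension
\begin{equation}\label{eq:universal}
0\to\scr H\to\scr U\to\ul K\to0
\end{equation}
in $\MTM(U)$ for which $\bH^1(\scr H)\to\bH^1(\scr U)$ is zero. By Lemma \ref{lem:extension}, $\scr U\in\Tw(U)$.

We claim that the map
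\[
\Ext^1_{\Cat_\lambda(U)}(\one,s_\lambda\scr H)\to\Ext^1_{\Cat_\lambda(U)}(\one,s_\lambda\scr U)
\]
is zero. Take an extension of $\one$ by $s_\lambda\scr H$, and let $0\to s_\lambda\scr U\to W\to\one\to0$ be its pushout. Choose a compactification $X'$ on which all these objects are defined. The connecting map $H^0(X',\one)\to H^1(X',s_\lambda\scr U)$ factors through $H^1(X',s_\lambda\scr H)\to H^1(X',s_\lambda\scr U)$, which is zero by Proposition \ref{prop:comparison}. So $1$ lifts to $H^0(X',W)=\Hom(\one,W)$, and the pushout splits. This proves the claim.

By the long exact sequence of $\Ext$, every extension of $\one$ by $s_\lambda\scr H$ is therefore pulled back from $s_\lambda\scr U$ along some vector $k\in\omega(K)$. Tensor \eqref{eq:universal} with $\scr E$, and push out along the evaluation $\scr H\otimes\scr E\to\scr V'$. We obtain an extension
\[
0\to\scr V'\to\scr V\to\ul K\otimes\scr E\to0 .
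\]
Its outer terms lie in $\Tw(X,D;\II)$. So $\scr V\in\Tw(X,D;\II)$ by Lemma \ref{lem:extension}, on the original compactification.

In any rigid abelian tensor category, this operation of tensoring and pushing out is a bijection $\Ext^1(\one,A\otimes E^\vee)\simeq\Ext^1(E,A)$. It commutes with the exact tensor functor $s_\lambda$. Hence $V$ is the pullback of $s_\lambda\scr V$ along a map $k\otimes\mathrm{id}\colon s_\lambda\scr E\to\omega(K)\otimes s_\lambda\scr E$. In particular, $V\subset s_\lambda(\scr V\oplus\scr E)$.
\end{proof}

\subsection{Construction and proof of equivalence}
Consider $\ul B$-modules $\scr N$ in $\Ind\Tw(U)$. The ring $R$ acts on the ind-object $s_\lambda\scr N$, and we define
\[
S_\lambda(\scr N)=s_\lambda\scr N\otimes_R\CC\ \in\Ind\Cat_\lambda(U).
\]
The functor $S_\lambda$ takes $\otimes_{\ul B}$ to $\otimes$ and commutes with pullbacks. On free modules, $S_\lambda(\ul B\otimes\scr V)=s_\lambda\scr V$. For $x\in U$, \eqref{eq:hopf} gives
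\[
S_\lambda(\scr N)_x=(\scr N_x)^G,\qquad \scr N_x\simeq B\otimes(\scr N_x)^G .
\]
Taking the fiber at $x$ is exact and faithful on both ind-categories. Hence $S_\lambda$ is exact and faithful. For the same reason, $\otimes_{\ul B}$ and pullbacks are exact on $\ul B$-modules.

\begin{definition}
Let $\mathsf N(U)$ be the full subcategory of $\ul B$-modules which are images of $\ul B$-linear maps $\ul B\otimes\scr V\to\ul B\otimes\scr W$, with $\scr V,\scr W\in\Tw(U)$.
\end{definition}

This category does not involve $\lambda$. By the exactness just noted, it is stable under $\otimes_{\ul B}$ and pullbacks.

\begin{theorem}\label{thm:equivalence}
For every $\lambda\in\CC$, the functor $S_\lambda\colon\mathsf N(U)\to\Cat_\lambda(U)$ is a tensor equivalence.
\end{theorem}

\begin{proof}
Since $S_\lambda$ is exact, it sends $\mathsf N(U)$ into $\Cat_\lambda(U)$.

\emph{Free modules.} Put $\scr H=\scr V^\vee\otimes\scr W$. Writing $B$ as the union of its subobjects of finite rank and using the adjunction, we get
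\[
\Hom_{\ul B}(\ul B\otimes\scr V,\ul B\otimes\scr W)=\Hom(\one,\ul B\otimes\scr H)=(B\otimes\bH^0(\scr H))^G .
\]
On this space, $S_\lambda$ is the composite
\[
(B\otimes\bH^0(\scr H))^G\longrightarrow\omega\bH^0(\scr H)\xrightarrow{s_\lambda(e)}\Hom(s_\lambda\scr V,s_\lambda\scr W),
\]
where the first map is evaluation at the identity of $G$. Both maps are bijective, by \eqref{eq:hopf} and Lemma \ref{lem:hom}.

\emph{Fullness.} Let $g\colon S_\lambda\scr N\to S_\lambda\scr N'$ be a morphism. Choose a surjection $\ul B\otimes\scr V\to\scr N$ and an injection $\scr N'\to\ul B\otimes\scr W$. The resulting map $s_\lambda\scr V\to s_\lambda\scr W$ lifts to a map $h$ of free modules. Since $S_\lambda$ is exact and faithful, $h$ vanishes on the kernel of the surjection and has image in $\scr N'$. So it induces a map $\scr N\to\scr N'$ lifting $g$.

\emph{Essential surjectivity.} By Proposition \ref{prop:embedding}, any $V\in\Cat_\lambda(U)$ is the image of a map $s_\lambda\scr V\to s_\lambda\scr W$. Lift this map to free modules, and let $\scr N$ be the image of the lift. Then $S_\lambda\scr N\simeq V$.
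\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
The categories are Tannakian by Corollary \ref{cor:tannakian}. Define
\[
\SM=S_\mu\circ S_\lambda^{-1}.
\]
It is a tensor equivalence of abelian categories, hence exact, and it commutes with pullbacks. It satisfies $\SM\circ s_\lambda\simeq s_\mu$, so it extends the polystable correspondence.

If $V\in\Cat_\lambda(X,D)$, embed it in $s_\lambda\scr V$ with $\scr V\in\Tw(X,D)$. Then $\SM(V)$ embeds in $s_\mu\scr V$, so it lies in $\Cat_\mu(X,D)$ by Corollary \ref{cor:tannakian}(3). The same holds with $\lambda$ and $\mu$ exchanged.
\end{proof}

\subsection{Cohomology and local data}
Fix $V\in\Cat_\lambda(X,D)$ with irregular values $\II$, and write $V=S_\lambda\scr N$. By Proposition \ref{prop:embedding} and the proof of essential surjectivity, $\scr N$ is an ind-object of $\Tw(X,D;\II)$. We extend functors to ind-objects by colimits.

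\begin{lemma}\label{lem:basechange}
Let $\nu\in\CC$, and let $\Gamma$ be an exact $\CC$-linear functor from $\Cat_\nu(X,D;\II)$ to bounded complexes of vector spaces in a fixed range of degrees. Suppose that $H^i\Gamma(s_\nu\scr N)=\omega(M^i)$ as $R$-modules, for some $B$-modules $M^i$ in $\Ind\MTS$. Then the composite
\[
(M^i)^G\to H^i\Gamma(s_\nu\scr N)\to H^i\Gamma(S_\nu\scr N)
\]
is bijective.
\end{lemma}

\begin{proof}
The functor $\Gamma$ is exact and commutes with direct sums. So $\Gamma(s_\nu\scr N)\otimes_RQ=\Gamma(s_\nu\scr N\otimes_RQ)$ for every $R$-module $Q$. The right side is exact in $Q$, because the fiber of $s_\nu\scr N$ at $x$ is free over $R$. Thus $\Gamma(s_\nu\scr N)$ is a bounded complex of flat $R$-modules. Its cohomology is free by \eqref{eq:hopf}, so it commutes with $\otimes_R\CC$. We conclude by \eqref{eq:hopf} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
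By GAGA, $H^\bullet(X,-)$ is computed by the algebraic \v Cech complex $\Gamma$ of $\widetilde C^\bullet$ for a finite affine cover of $X$. This functor is exact by Lemma \ref{lem:complex}. By (T4), $M^i=\bH^i(\scr N)$ is a $B$-module. By Proposition \ref{prop:comparison}, it satisfies the hypothesis of Lemma \ref{lem:basechange}. So we have natural isomorphisms
\begin{equation}\label{eq:cohomology}
\bH^i(\scr N)^G\xrightarrow{\ \sim\ }H^i(X,S_\nu\scr N)\qquad\text{for all }\nu\in\CC.
\end{equation}
Taking $\nu=\lambda$ and $\nu=\mu$ gives the comparison.

Now let $W=S_\lambda\scr N'$, with $W$ and $V\otimes W$ in $\Cat_\lambda(X,D)$. The irregular values of $\scr N\otimes\scr N'$ are among those of $V\otimes W$, which are good. By Lemma \ref{lem:extension}, $\scr N\otimes\scr N'$ and its quotient $\scr N\otimes_{\ul B}\scr N'$ are ind-objects of $\Tw(X,D)$. Proposition \ref{prop:cup} gives a $G$-equivariant map
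\[
\bH^i(\scr N)\otimes\bH^j(\scr N')\to\bH^{i+j}(\scr N\otimes_{\ul B}\scr N').
\]
It induces a product on invariants which does not depend on $\nu$. The maps \eqref{eq:cohomology} are induced by the projections $s_\nu\scr N\to S_\nu\scr N$, so they take this product to the cup product.
\end{proof}

The following is the precise form of Theorem \ref{thm:main}(3).

\begin{prop}\label{prop:local}
Let $V\in\Cat_\lambda(X,D)$ and $W=\SM(V)$. Then $V$ and $W$ have the same irregular values, and their spectra correspond under $\fk_\mu\circ\fk_\lambda^{-1}$. Moreover, let $P$ be a smooth point of $D$, and pass to a Kummer cover on which both are unramified. For all $\fa$ and $u\in\RR\times\CC$ there is an isomorphism
\[
\Gr_{\fk_\lambda(u)}V_\fa\simeq\Gr_{\fk_\mu(u)}W_\fa
\]
which intertwines the nilpotent parts of the residues.
\end{prop}

\begin{proof}
The first statement holds for harmonic bundles. It follows in general from Corollary \ref{cor:tannakian}(1) and exactness.

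For the second, choose a map from a smooth projective curve to $X$ whose germ at some point lifts to a transverse curve through the point above $P$ in the Kummer cover. Distinct irregular values stay distinct on this curve, because they form a good set. Since $\SM$ commutes with pullback, we may assume that $X$ is a curve and that $V$ is unramified at $P$.

Apply Lemma \ref{lem:basechange} to the exact functor $\Gamma=\Gr_{\fk_\nu(u)}(-)_\fa$ and the $B$-module $M=\psi_{\fa,u}(\scr N)$ given by (T6). We obtain $M^G\simeq\Gr_{\fk_\nu(u)}(S_\nu\scr N)_\fa$ for every $\nu$. Under this isomorphism, the nilpotent part of the residue is a nonzero multiple of
\[
M^G\to(M\otimes\OO(2))^G\simeq M^G\otimes\omega(\OO(2))\simeq M^G .
\]
This operator does not depend on $\nu$. Nonzero multiples of a nilpotent operator are conjugate, and the claim follows.
\end{proof}

\subsection{Proofs of the corollaries}

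\begin{proof}[Proof of Corollary \ref{cor:mic}]
By the resolution of turning points \cite[Chapter 16]{Moc11}, \cite{Ked21}, an algebraic flat connection on $U$ extends to a good meromorphic flat bundle on some compactification. There it has a unique good filtration whose spectrum satisfies $b+\operatorname{Re}\beta=0$. This is the Deligne--Malgrange filtration, which is compatible with morphisms, tensor products and pullbacks \cite[Chapter 2]{Moc11}. It satisfies \eqref{eq:vanishing} by \cite[Corollary 14.3.4]{Moc11}. On each invariant submodule it induces the Deligne--Malgrange filtration, which has degree $0$. So it is semistable.

Algebraic flat connections therefore form the full subcategory of $\Cat_1(U)$ defined by $b+\operatorname{Re}\beta=0$. For $(b,\beta)=\fk_1(a,\alpha)$ we have $b+\operatorname{Re}\beta=2\operatorname{Re}\alpha$. Proposition \ref{prop:local} now identifies the image of this subcategory under $\SM$. No pair $(b,0)$ with $b>0$ occurs in the spectrum. So $H^\bullet(X,V)$ is algebraic de Rham cohomology, by Lemma \ref{lem:meromorphic} and GAGA, and Theorem \ref{thm:main}(4) finishes the proof.
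\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nilp}]
Give a logarithmic bundle the filtration with integer weights for which it is the lattice $P_0$. For a connection with nilpotent residues this is the Deligne--Malgrange filtration, so it defines an object of $\Cat_1(X,D)$. The two categories in the statement are thus the full subcategories of $\Cat_\lambda(X,D)$, for $\lambda=1$ and $\lambda=0$, of objects with no nonzero irregular value and with spectrum in $\fk_\lambda(\ZZ\times\{0\})$. They correspond by Theorem \ref{thm:main}(1) and Proposition \ref{prop:local}. The case $\fa=0$, $u=(0,0)$ of that proposition shows that the residues are conjugate.
\end{proof}

\end{document}
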